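\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}

\newcommand{\eps}{\epsilon}
\newcommand{\BOX}{\hfill \rule{2mm}{2mm} \bigskip}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\re}{{\rm Re}\,}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{definition}[lemma]{DEFINITION}

\numberwithin{equation}{section}

\begin{document}

\title{Uniruled Manifolds Holomorphically Dominable by $\CC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. We call $X$
{\it dominable} if some holomorphic map $\CC^n\ra X$ has rank $n$ at
some point. We call it {\it Oka} if every holomorphic map to $X$ from a
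neighborhood of a compact convex set in any $\CC^m$ is a uniform limit
on that set of entire maps. Buzzard and Lu \cite{BL} proved that a
projective surface of Kodaira dimension less than two is dominable
exactly when it contains a Zariski dense entire curve, and exactly when
its fundamental group is virtually abelian. They had to leave out
certain K3 surfaces, which have since been shown to be Oka \cite{OAI}.

Their theorem does not extend to all projective manifolds. Wu and Zhou
\cite{WZ} found blow-ups of abelian varieties, of any dimension at least
$1000$, which contain dense entire curves and are not dominable. In this
paper we show that the theorem does extend, in a stronger form, to all
uniruled threefolds and to a birational class of manifolds of arbitrary
dimension.

Recall that a projective manifold $X$ has a {\it rational quotient}: a
dominant rational map $X\dashrightarrow S$ whose general fiber is
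rationally connected and whose base, which we take to be smooth, is not
uniruled (\cite[IV.5]{K2}, \cite{GHS}). The manifold $X$ is uniruled when
$\dim S<\dim X$, and rationally connected when $S$ is a point.

\begin{theorem}\label{thm:1}
Let $X$ be a projective manifold whose rational quotient $S$ has
dimension at most two; for example, any uniruled threefold. Then the
following are equivalent.
\begin{itemize}
\item[\rm (a)] $X$ is Oka.
\item[\rm (b)] $X$ is dominable.
\item[\rm (c)] $X$ contains a Zariski dense entire curve.
\item[\rm (d)] $\kappa(S)<2$ and $\pi_1(X)$ is virtually abelian.
\end{itemize}
\end{theorem}

No assumption is made on the singular fibers or on the birational model.
In particular, dominability and the Oka property are birational
invariants in this class. The examples of Wu and Zhou, multiplied by
$\PP^1$, show that some restriction on $S$ is necessary.

The case $\dim S=0$ is a theorem of An, Du, Guo, Wang and Xie \cite{ADG},
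which followed the construction of dense entire curves by Campana and
Winkelmann \cite{CW}. When $S$ is an elliptic curve, or has two covering
families of curves of genus one, the result comes quickly from the
criterion of \cite{ADG} and the theorem of Graber, Harris and Starr
\cite{GHS}. The essential cases are those in which $S$ is a properly
elliptic surface or a simple abelian surface. In the latter case every
rational or elliptic curve of $X$ lies in a fiber, and the fibration may
have no rational section after any isogeny, and no local section at
certain points. Section~\ref{sec:abelian} gives an example.

Over an abelian variety, our method works in every dimension.

\begin{theorem}\label{thm:2}
Let $\pi:X\ra A$ be a morphism from a projective manifold onto an abelian
variety, with rationally connected general fiber. Suppose that all but
finitely many fibers contain a point at which $\pi$ is a submersion. Then
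$X$ is Oka.
\end{theorem}

The hypothesis is automatic if $\dim A\leq 2$, and by \cite{WZ} it cannot
simply be dropped in large dimension.

The main tool is a lifting theorem for {\it tubes}, that is, for maps
$\CC\times P\ra S$ with $P$ a polydisc. We lift a tube over arbitrarily
large discs while keeping its width fixed, although it may cross the
discriminant of the fibration infinitely often, with tangencies. We first
lift it over a network of circles which stays away from the discriminant.
We then fill each mesh by sliding along rational curves to a local
section. The use of rational curves to approximate maps of a Riemann
surface goes back to Gournay \cite{Go} and Benoist and Wittenberg
\cite{BW}. The closest earlier work is that of Du, Guo and Xie \cite{DGX}
on smooth projective morphisms with rationally connected fibers. The idea
of avoiding a finite subset of a torus by staying near a real subtorus is
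taken from \cite[section 4]{BL}.

We rely on two recent preprints. The criterion of \cite{ADG} is used
throughout. The theorem of Guo, Hou and Xie \cite[Theorem 1.1]{GHX}, that
a surface of general type has no Zariski dense entire curve, is used only
to deduce $\kappa(S)<2$ from (c). Our results fall short of a
classification of all dominable threefolds. They say nothing about
Calabi--Yau threefolds, nor about the smooth loci of singular K3
surfaces, which are among the open surfaces left aside in \cite{BL}.

Section~\ref{sec:oka} recalls the criterion for the Oka property and
shows how to widen a thin tube. Section~\ref{sec:lift} proves the lifting
theorem. Section~\ref{sec:abelian} treats abelian varieties, and
section~\ref{sec:surfaces} treats the other surfaces and completes the
proof of theorem~\ref{thm:1}.

\section{Tubes and the Oka property}\label{sec:oka}

We write $\Delta_R=\{t\in\CC:|t|<R\}$. Polydiscs are open and centered at
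the origin, and a polydisc of dimension zero is a point.

\begin{definition}
A vector $\xi\in T_xX$ is a {\rm tube vector} if there are a neighborhood
$V$ of $x$, a number $\tau>0$, radii $R_\nu\ra\infty$ and holomorphic
maps
$$h_\nu:V\times\Delta_{R_\nu}\ra X,\qquad h_\nu(y,0)=y,$$
which converge locally uniformly on $V\times\Delta_\tau$ to a map $h$
with $\partial_th(x,0)=\xi$. It is {\rm entire} if the $h_\nu$ can be
taken to be restrictions of a single map $h:V\times\CC\ra X$.
\end{definition}

In this language, \cite[Theorem 1.8]{ADG} reads as follows.

\begin{theorem}\label{thm:criterion}
Let $X$ be a complex manifold of dimension $n$. If the tube vectors span
$T_xX$ for all $x$ outside a set of $(2n-1)$-dimensional Hausdorff
measure zero, then $X$ is Oka.
\end{theorem}

\subsection{Sprays and gluing}\label{subsec:gluing}

Let $\pi:X\ra S$ be a holomorphic submersion with fibers of dimension
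$d$, where $S$ may be a point. Let $\Omega$ be the product of an open
subset of $\CC$ and a polydisc. Then $\Omega$ is Stein, and its
holomorphic vector bundles are trivial. A {\it spray} over a holomorphic
map $f:\Omega\ra X$ is a holomorphic map $F(z,v)$, defined near
$\Omega\times\{0\}$ in $\Omega\times\CC^d$, such that $F(z,0)=f(z)$ and
$F(z,\cdot)$ is a local chart of the fiber of $\pi$ through $f(z)$.

We use two standard consequences of Siu's theorem on Stein neighborhoods
(see \cite[Chapter 3]{F}). First, sprays exist. To obtain one, extend a
frame of $f^*\ker d\pi$ to vertical vector fields near the graph of $f$
in $\Omega\times_SX$ and compose their flows.

Second, let $\Phi(z,v)$ be a holomorphic map to $S$, defined near
$\Omega\times\{0\}$, with $\Phi(\cdot,0)=\pi\circ f$. Then $f$ extends to
a holomorphic lift of $\Phi$ near $\Omega\times\{0\}$. Indeed, on a Stein
neighborhood of the graph of $f$ in $\Phi^*X$ there are $d$ holomorphic
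functions which vanish on that graph and have independent differentials
along the fibers there. Their common zero set is the graph of the
extension.

The next lemma is the gluing lemma of \cite{OAI} and
\cite[Lemma 2.5]{ADG}, applied in the fibers of $\pi$.

\begin{lemma}\label{lem:glue}
Let $A,B\subset\CC$ be bounded open sets with
$\ol{A\setminus B}\cap\ol{B\setminus A}=\emptyset$, and let $P$ be a
polydisc. Let $F$ be a spray over a map defined near
$\ol A\times\ol P$. Suppose that the holomorphic maps
$G_j:B\times P\times\Delta_\rho^d\ra X$ converge uniformly to $F$ on
$(A\cap B)\times P\times\Delta_\rho^d$, and that
$\pi\circ G_j=\pi\circ F$ there. Then for large $j$ there are holomorphic
maps $a_j:A\times P\ra\CC^d$ and $b_j:B\times P\ra\CC^d$, tending
uniformly to zero, such that $F(z,a_j(z))=G_j(z,b_j(z))$ on
$(A\cap B)\times P$.
\end{lemma}

\pf After decreasing $\rho$, we can write $G_j(z,v)=F(z,v+c_j(z,v))$ on
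the overlap, where $c_j$ and $\partial_vc_j$ tend uniformly to zero. A
cutoff function and the Cauchy transform in the first variable give
linear operators $R_A,R_B$, bounded in the supremum norm, which write a
bounded holomorphic map $u$ on $(A\cap B)\times P$ as $R_Au-R_Bu$, the
two terms being holomorphic on $A\times P$ and $B\times P$. For large
$j$, the map $u\mapsto c_j(\cdot,R_Bu)$ is a contraction of the closed
ball of radius $\sup|c_j|$. If $u$ is its fixed point, take $a_j=R_Au$
and $b_j=R_Bu$. \BOX

\subsection{Widening a tube}

The following proposition says that a tube need not have any width in
directions for which entire tube vectors are already available. Its proof
uses the substitution argument of \cite[Lemma 3.2]{ADG}.

\begin{prop}\label{prop:widen}
Let $\xi_1,\dots,\xi_l$ be entire tube vectors at $x\in X$ and let
$P\subset\CC^k$ be a polydisc. Suppose that holomorphic maps
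$\Psi_\nu:\Delta_\nu\times P\ra X$ converge uniformly on some
$\Delta_\tau\times P$ to a map $\Psi$ with $\Psi(0,0)=x$, and that
$$\partial_t\Psi(0,0),\ \partial_{w_1}\Psi(0,0),\ \dots,\
\partial_{w_k}\Psi(0,0),\ \xi_1,\ \dots,\ \xi_l$$
is a basis of $T_xX$. Then a nonzero multiple of $\partial_t\Psi(0,0)$ is
a tube vector.
\end{prop}

\pf Let $h_i:V\times\CC\ra X$ be families which define the $\xi_i$. For
$u\in\CC^l$ put
$$f_0(t,w,u)=\Psi(\delta(e^t-1),w),\qquad f_i=h_i(f_{i-1},u_i).$$
Since $e^t$ is bounded on $\{\re t\leq1\}$, we can fix $\delta>0$ and a
polydisc $P'$ in the variables $(w,u)$, both small, such that every $f_i$
is holomorphic near $\{\re t\leq 1\}\times\ol{P'}$ and maps this set into
a compact subset of $V$.

Let $Q$ be the closed square $[-R,R]+i[-R,R]$, where $R>2$, and let
$Q_0=Q\cap\{\re t\leq1\}$. We claim that each $f_i$ is a uniform limit on
$Q_0\times\ol{P'}$ of maps holomorphic near $Q\times\ol{P'}$. For $i=0$
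use the maps $\Psi_\nu(\delta(e^t-1),w)$. Now let $g$ be a close
approximation of $f_{i-1}$, so that $g(Q_0\times\ol{P'})\subset V$, and
let $F$ be a spray over $g$, with $S$ a point. Choose an open square
$Q'\supset Q$ and $\eps>0$ such that $F$ is defined over a neighborhood
of $\ol{Q'}\times\ol{P'}$ and has values in $V$ when $\re t\leq1+2\eps$
and $v$ is small. Put
$$A=Q'\cap\{\re t>1+\eps\},\qquad B=Q'\cap\{\re t<1+2\eps\}.$$
By Runge's theorem there are polynomials $\psi_j$ which tend uniformly to
$1$ on $Q_0$ and to $0$ on $\ol{A\cap B}$. Apply lemma~\ref{lem:glue} to
$F$ and $G_j=h_i(F,u_i\psi_j(t))$, with a polydisc slightly larger than
$P'$. The glued maps converge to $h_i(g,u_i)$ on $Q_0\times\ol{P'}$. This
proves the claim.

We obtain maps $g_R:\Delta_R\times P'\ra X$ which converge to $f_l$ on
$\Delta_1\times P'$ as $R\ra\infty$. By hypothesis $f_l$ is biholomorphic
near the origin. So for large $R$ the $g_R$ have local inverses
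$y\mapsto(t_R(y),z_R(y))$ on a fixed neighborhood of $x$, and these
converge to the inverse of $f_l$. The maps
$(y,t)\mapsto g_R(t_R(y)+t,z_R(y))$ show that
$\delta\,\partial_t\Psi(0,0)$ is a tube vector. \BOX

\section{Lifting through a rationally connected fibration}\label{sec:lift}

In this section $\pi:X\ra S$ is a surjective morphism of projective
manifolds with rationally connected general fiber, and $\dim S\geq1$. We
also fix a closed algebraic subset $Y\subset X$ of codimension at least
two, which may be empty. Put
$$X^\circ=\{x\in X\setminus Y:\ d\pi_x\mbox{ is surjective}\},\qquad
Z=S\setminus\pi(X^\circ).$$

\subsection{Local sections and rational curves}

\begin{lemma}\label{lem:Z}
The set $Z$ is closed and algebraic, of codimension at least two.
\end{lemma}

\pf A smooth morphism is open, so $Z$ is Zariski closed. Let $E$ be a
prime divisor of $S$ and $C$ a general complete intersection curve. Then
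$\pi$ is transverse to $C$, and $\pi^{-1}(C)\ra C$ has a section by
\cite{GHS}. So $\pi$ is a submersion along this section, and in
particular at some point of $\pi^{-1}(E)$. Near that point $\pi^{-1}(E)$
is a hypersurface, so it is not contained in $Y$. Hence
$E\not\subset Z$. \BOX

Each point of $X^\circ$ lies on a smooth irreducible locally closed
subvariety of $X^\circ$ which is \'etale over $S$. Finitely many of these
have images covering $S\setminus Z$. Let $M$ be their disjoint union and
$p:M\ra S\setminus Z$ the projection. We use the same letter for a point
of $M$ and its image in $X^\circ$.

Let $\cH$ be the space of maps $h:\PP^1\ra X^\circ$ which lie in a smooth
fiber of $\pi$ and are {\it very free}, meaning that $h^*T_{X/S}$ is
ample. Since $H^1(h^*T_{X/S}(-2))=0$, the space $\cH$ is smooth, and both
of the maps
\begin{equation}\label{eq:ev}
h\mapsto(h(0),h(1))\in X^\circ\times_SX^\circ,\qquad
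h\mapsto(h(0),h'(0))\in T_{X^\circ/S}
\end{equation}
are submersions \cite[II.1, II.3]{K2}.

We need the following case of a theorem of Koll\'ar and Szab\'o
\cite[Theorem 16]{KS}. Let $x_0,x_1$ be rational points of a smooth
projective rationally connected variety over a field of characteristic
zero. Then the scheme of very free maps $h$ with $h(0)=x_0$ and
$h(1)=x_1$ has a geometrically irreducible component.

\begin{lemma}\label{lem:W}
There are a proper closed algebraic subset $D\subset S$, a smooth affine
variety $W$ and a smooth morphism $r:W\ra X^\circ$ with the following
properties.
\begin{itemize}
\item[\rm (a)] The map $q=\pi\circ r$ is a topologically locally trivial
fibration of $W$ over $S\setminus D$, with nonempty connected fibers.
\item[\rm (b)] There is a morphism $W\times_SM\ra\cH$, written
$(\omega,m)\mapsto h_{\omega,m}$, such that $h_{\omega,m}(0)=m$ and
$h_{\omega,m}(1)=r(\omega)$.
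\item[\rm (c)] At every point $x$ of the Zariski open set $r(W)$, the
space $\ker d\pi_x$ is spanned by entire tube vectors of $X^\circ$.
\end{itemize}
\end{lemma}

\pf We work over a Zariski open subset of $S$ over which $\pi$ is smooth,
$p$ is finite, and $Y$ has codimension at least two in each fiber. For
each component $M_i$ of $M$, the variety $M_i\times_SX$ is irreducible.
Apply the theorem of Koll\'ar and Szab\'o over its function field, to the
generic fiber of $\pi$ and its two tautological points. We obtain an
irreducible open subset $W_i$ of the space of pairs $(m,h)$, where
$m\in M_i$ and $h$ is a very free curve in a fiber with $h(0)=m$, such
that the smooth morphism
$$W_i\ra M_i\times_SX,\qquad (m,h)\mapsto(m,h(1))$$
has irreducible general fiber. A general deformation of $h$ which fixes
$h(0)$ misses $Y$ \cite[II.3.7]{K2}. So after shrinking $W_i$ we may
assume that all its curves belong to $\cH$.

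Let $W$ be the variety whose points consist of a point $x\in X$ together
with, for each $m\in p^{-1}(\pi(x))$, a pair $(m,h_m)\in\bigsqcup_iW_i$
with $h_m(1)=x$. In other words, $W$ is the Weil restriction of
$\bigsqcup_iW_i$ along the finite \'etale map $M\times_SX\ra X$. The
projection $r:W\ra X$ is smooth, and its general fiber is a product of
irreducible varieties. As the general fiber of $\pi$ is irreducible, so
is that of $q$. Replace $W$ by a dense affine open subset. By generic
topological triviality \cite[Corollaire 5.1]{V}, assertion (a) holds
after restriction to a suitable affine open set $S\setminus D$. Assertion
(b) holds by construction.

Each $x\in r(W)$ lies on a curve of $\cH$. By (\ref{eq:ev}), the vectors
$h'(0)$ with $h\in\cH$ and $h(0)=x$ fill a nonempty open subset of
$\ker d\pi_x$. A local section through $h$ of the evaluation map at $0$
shows that $h'(0)$ is an entire tube vector. This proves (c). \BOX

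\subsection{Filling the meshes of a network}

Let $K\subset\CC$ be a finite union of circles and closed discs, let
$U_1,\dots,U_s$ be bounded components of $\CC\setminus K$, and put
$L=K\cup U_1\cup\dots\cup U_s$.

\begin{prop}\label{prop:fill}
Let $\Phi:\CC\times P\ra S$ be holomorphic, where $P$ is a polydisc.
Suppose that
\begin{itemize}
\item[\rm (a)] $\Phi$ has a continuous lift $\omega:K\times P\ra W$,
holomorphic in $w\in P$ for each $t\in K$, and holomorphic on the
interior of $K\times P$;
\item[\rm (b)] for each $i$, $\Phi$ has a holomorphic lift $\sigma_i$ to
$M$ near $\ol{U_i}\times P$.
\end{itemize}
Then for every polydisc $P'\Subset P$, the map $r\circ\omega$ is a
uniform limit on $K\times P'$ of holomorphic lifts of $\Phi$ to $X^\circ$
defined near $L\times P'$.
\end{prop}

\pf Choose polydiscs $P'\Subset P_1\Subset P_2\Subset P$ and a closed
embedding $W\subset\CC^N$. Let $O$ be a neighborhood of $K$ such that
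$\Phi(O\times P_2)$ misses $D$. Then $\Phi^*W$ is a closed submanifold of
$O\times P_2\times\CC^N$, submersive over $O\times P_2$. It is therefore
a fiberwise holomorphic retract of one of its neighborhoods
\cite[section 3.3]{F}. Truncate the Taylor series of $\omega$ in $w$,
approximate its coefficients on $K$ by rational functions using
Mergelyan's theorem, and apply the retraction. In this way we may assume,
after shrinking $O$, that $\omega$ is a holomorphic lift of $\Phi$ on
$O\times P_1$.

Let $\varrho(t)$ be the distance from $t$ to $K$, and choose $\eps>0$
with $\{\varrho\leq5\eps\}\subset O$. Take sprays $F_0$ over
$r\circ\omega$ and $F_i$ over $\sigma_i$, relative to the submersion
$X^\circ\ra S$. On $(U_i\cap O)\times P_1$, lemma~\ref{lem:W}(b) gives a
holomorphic family of curves $h_{\omega,\sigma_i}\in\cH$ joining
$\sigma_i$ to $r\circ\omega$. The first map in (\ref{eq:ev}) is a
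submersion. So by section~\ref{subsec:gluing} this family extends to a
holomorphic family $H_i(t,w,v)\in\cH$, defined near $v=0$, with
\begin{equation}\label{eq:ends}
H_i(t,w,v)(0)=F_i(t,w,v),\qquad H_i(t,w,v)(1)=F_0(t,w,v).
\end{equation}
Put
$$A_0=\{\varrho<2\eps\},\qquad A_i=U_i\cap\{\varrho>3\eps\},\qquad
B_i=U_i\cap\{\eps<\varrho<4\eps\},$$
and let $A=\bigcup_{i\geq0}A_i$ and $B=\bigcup_{i\geq1}B_i$. Then
$A\cup B\supset L$, and $A,B$ satisfy the separation condition of
lemma~\ref{lem:glue}. The closures of the $A_i$ are disjoint, so the
$F_i$ together form a spray $F$ over a neighborhood of
$\ol A\times\ol{P'}$. Since $\ol{B_i}$ is compact in $U_i\cap O$, there
is a $\rho>0$ such that each $H_i$ is defined near
$\ol{B_i}\times\ol{P'}\times\ol{\Delta_\rho^d}$.

By Runge's theorem there are rational functions $\psi_j$ which tend
uniformly to $1$ on $\ol{A_0}$ and to $0$ on the other $\ol{A_i}$. On
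$B_i\times P'\times\Delta_\rho^d$ define
$$G_j(t,w,v)=H_i(t,w,v)(\psi_j(t)).$$
The poles of $\psi_j$ do no harm, because the curves are defined on all
of $\PP^1$. So $G_j$ is a holomorphic map to $X^\circ$ lying over $\Phi$.
By (\ref{eq:ends}), the $G_j$ converge uniformly to $F$ over $A\cap B$.
Lemma~\ref{lem:glue} now gives lifts of $\Phi$ on $(A\cup B)\times P'$
which converge to $r\circ\omega$ on $A_0\times P'$. \BOX

\subsection{The lifting theorem}

Fix a Hermitian metric on $S$.

\begin{theorem}\label{thm:lift}
Let $P\subset\CC^k$ be a polydisc, let
$\Phi:\CC\times P\ra S\setminus Z$ be holomorphic, and put
$\phi=\Phi(\cdot,0)$. Let $x\in r(W)$ lie over $\phi(0)$. If $k>0$,
assume that
\begin{itemize}
\item[\rm (a)] $d\Phi$ is bounded, and the image of $\Phi$ is relatively
compact in $S\setminus Z$;
\item[\rm (b)] no locally uniform limit of translates $\phi(\cdot+a)$ has
its image in $D$.
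\end{itemize}
Then there are a polydisc $P'\subset P$, a number $\tau>0$, and
holomorphic lifts $\Psi_\nu:\Delta_\nu\times P'\ra X^\circ$ of $\Phi$,
$\nu=1,2,\dots$, which converge uniformly on $\Delta_\tau\times P'$ to a
map $\Psi$ with $\Psi(0,0)=x$.
\end{theorem}

\pf Suppose first that $k>0$. We shall shrink $P$ finitely many times,
always independently of $\nu$.

We begin with the network. The map $p$ has local sections everywhere on
$S\setminus Z$. By (a), we can shrink $P$ and choose $\eta\in(0,1)$ so
that $\Phi$ lifts to $M$ on $(a+\Delta_{2\eta})\times P$ for every
$a\in\CC$. Also by (a), the closure $\cal F$ of the set of translates of
$\phi$ is compact. By (b), $f^{-1}(D)$ is discrete for each
$f\in\cal F$, so $f$ misses $D$ on some circle centered at $0$ with
radius in $(\eta/2,\eta)$. Maps close to $f$ stay at a definite distance
from $D$ on the same circle. By compactness there is therefore a
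$\delta>0$ such that every $a\in\CC$ is the center of a circle $C_a$,
with radius in $(\eta/2,\eta)$, on which ${\rm dist}(\phi,D)>\delta$.
Changing radii slightly, we may assume that $0\notin C_a$. Let $\Gamma$
be the union of the $C_a$ for $a\in\frac{\eta}{2}\ZZ[i]$. This is a
locally finite graph, and the open discs bounded by these circles cover
$\CC$.

Next we lift $\phi|_\Gamma$ to a continuous map $\gamma:\Gamma\ra W$ with
relatively compact image. The closure of $\phi(\Gamma)$ is compact in
$S\setminus D$. Cover it by the interiors of finitely many compact sets
over which $q$ is trivial, and choose a trivialization and a continuous
section over each. Subdivide $\Gamma$ so that each edge is mapped into
one of these sets, and lift each vertex by one of the chosen sections. In
each trivialization, the fiber coordinates of the lifted vertices lie in
a compact set. As the fiber is a connected manifold, they lie in a path
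connected compact set, within which we lift the edges.

We now thicken $\gamma$. Regard $W$ as a submanifold of $\CC^N$. For
$y\in W$, the restriction of $q$ to $W\cap(y+(\ker dq_y)^\perp)$ is
biholomorphic near $y$. Let $e_y$ be its local inverse. By the implicit
function theorem, when $y$ ranges over a compact set, $e_y$ is defined on
a ball of fixed radius about $q(y)$ and depends continuously on $y$.
Choose $y_0\in W$ with $r(y_0)=x$. Since $d\Phi$ is bounded, we can
shrink $P$ and choose a small $\tau>0$, with
$\ol{\Delta_\tau}\cap\Gamma=\emptyset$, so that
$$\omega(t,w)=\left\{\begin{array}{ll}
e_{\gamma(t)}(\Phi(t,w)) & \mbox{if }t\in\Gamma,\\[1mm]
e_{y_0}(\Phi(t,w)) & \mbox{if }t\in\ol{\Delta_\tau}
\end{array}\right.$$
is defined for all $w\in P$. Fix $P'\Subset P$, and let
$\Psi=r\circ\omega$ on $\Delta_\tau\times P'$.

Given $\nu$, take the circles of $\Gamma$ with $|a|\leq\nu+1$. Let $K$ be
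their union with $\ol{\Delta_\tau}$, and let $L\supset\Delta_\nu$ be the
union of the closed discs which they bound. Each component of
$L\setminus K$ is a component of $\CC\setminus K$ contained in one of
these discs. So both hypotheses of proposition~\ref{prop:fill} hold. That
proposition gives a lift $\Psi_\nu$ within $1/\nu$ of $\Psi$ on
$\Delta_\tau\times P'$.

If $k=0$, no uniformity is needed. The set $\phi^{-1}(D)$ is discrete
because $\phi(0)\notin D$. Cover $\CC$ by a locally finite family of
discs whose boundaries miss $\phi^{-1}(D)\cup\{0\}$ and near whose
closures $\phi$ lifts to $M$. Let $\Gamma$ be the union of the
boundaries, take any continuous lift $\gamma$, and conclude as before.
\BOX

\section{Fibrations over abelian varieties}\label{sec:abelian}

We keep the notation of section~\ref{sec:lift}. Theorem~\ref{thm:2} is
the case $Y=\emptyset$ of the following statement, apart from the case in
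which the base is a point, which is in \cite{ADG}.

\begin{theorem}\label{thm:abelian}
If $S$ is an abelian variety and $Z$ is finite, then $X\setminus Y$
satisfies the hypothesis of theorem~\ref{thm:criterion}, and hence is
Oka.
\end{theorem}

\pf Write $S=\CC^m/\Lambda$. Let $x\in r(W)$ and $b=\pi(x)$. Call a
nonzero vector $v\in\CC^m$ {\it good} at $b$ if the closure of $b+\CC v$
in $S$ misses $Z$. We first show that a multiple of every good vector is
the nonzero projection of a tube vector at $x$.

Let $P$ be a small polydisc in a subspace complementary to $\CC v$, and
put $\Phi(t,w)=b+tv+w$. Hypothesis (a) of theorem~\ref{thm:lift} is
clear. Let $S_v$ be the Zariski closure of $\CC v$ in $S$, which is an
abelian subvariety. A limit of translates of $\phi$ has the form
$t\mapsto b'+tv$ with $b'\in b+S_v$. Its Zariski closure is $b+S_v$,
which contains the point $b\notin D$. So hypothesis (b) holds as well.
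The map $\Psi$ given by theorem~\ref{thm:lift} lifts a local
biholomorphism, so the image of $d\Psi$ at the origin is complementary to
$\ker d\pi_x$. Lemma~\ref{lem:W}(c) and proposition~\ref{prop:widen} now
give the required tube vector.

Hence the tube vectors span $T_xX$ whenever the good vectors at $b$ span
$\CC^m$. If $m=1$, then $Z$ is empty and every nonzero vector is good.
Let $m\geq2$. Each continuous homomorphism $\chi:S\ra\RR/\ZZ$ is induced
by the real part of a complex linear form $\lambda_\chi$, and these forms
make up a lattice in the dual of $\CC^m$. Choose $\chi_1,\chi_2$ whose
forms are linearly independent over $\CC$, and put
$\chi_3=\chi_1+\chi_2$. If $\chi_i(b)\notin\chi_i(Z)$, then every nonzero
$v\in\ker\lambda_{\chi_i}$ is good at $b$, since $\chi_i$ is constant on
$b+\CC v$. Any two of the three kernels span $\CC^m$. So the good vectors
span unless
$$(\chi_i(b),\chi_j(b))\in\chi_i(Z)\times\chi_j(Z)
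\quad\mbox{for some }i\neq j.$$
Since $Z$ is finite, these $b$ form a finite union of submanifolds of
real codimension two. The same is true of their preimage in $r(W)$,
because $\pi$ is a submersion there. This preimage and the algebraic set
$X\setminus r(W)$ both have $(2n-1)$-dimensional measure zero. \BOX

\noindent
{\bf Example:} Let $S$ be a simple abelian surface, let $s_0,s_1,s_2$ be
general sections of a very ample line bundle, and let
$$X=\{s_0x_0^2+s_1x_1^2+s_2x_2^2=0\}\subset S\times\PP^2.$$
This is a smooth conic bundle. Its fiber is a double line wherever two of
the $s_i$ vanish, so $Z$ is not empty. On the curve $s_0=0$, the function
$-s_1/s_2$ has simple zeros, so it does not become a square after any
isogeny $S'\ra S$. Hence $X$ has no rational section over any such $S'$.
Moreover, $S$ contains no rational or elliptic curve. Nevertheless, $X$
and all its smooth projective birational models are Oka by
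lemma~\ref{lem:Z} and theorem~\ref{thm:abelian}.

\section{Other surfaces and the main theorem}\label{sec:surfaces}

We keep the notation of section~\ref{sec:lift}, with $S$ a surface.

\subsection{Curves of genus one}

\begin{lemma}\label{lem:genus}
Let $\cE\ra C$ be a smooth projective family of curves of genus one over
a smooth algebraic curve, and let $e:\cE\ra S$ be an \'etale morphism.
Then at each point of a nonempty Zariski open subset of $X^\circ$ there
is an entire tube vector whose projection to $S$ is nonzero and tangent
to a branch of one of the curves $e(\cE_c)$.
\end{lemma}

\pf The variety $\cE\times_SX$ is \'etale over $X$. So for general $c$,
its fiber $X_c=\cE_c\times_SX$ is smooth and meets the preimage of $Y$ in
codimension at least two. By \cite[Theorem 1.1 and section 2]{GHS}, the
rationally connected fibration $X_c\ra\cE_c$ has a section whose normal
bundle $N$ is globally generated and has $H^1(N)=0$. A general such
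section misses the preimage of $Y$ \cite[II.3.7]{K2}. Let $T$ be a
component of the space of these sections, with $c$ allowed to vary.
Because $H^1(N)=0$, it is smooth over $C$. Because $N$ is globally
generated, the evaluation map $T\times_C\cE\ra X^\circ$ is then smooth,
and so has Zariski open image.

Locally over $T$, the family $T\times_C\cE$ has a nowhere vanishing
holomorphic vector field tangent to the fibers, which is complete since
these are compact. Take a local section of the evaluation map, follow it
by the flow of this field, and evaluate again. This gives the required
map $V\times\CC\ra X^\circ$. \BOX

\begin{theorem}\label{thm:surface}
Suppose that $S$ is a minimal surface with $\kappa(S)\in\{0,1\}$ and that
$\pi_1(S)$ is virtually abelian. Then $X\setminus Y$ satisfies the
hypothesis of theorem~\ref{thm:criterion}, and hence is Oka.
\end{theorem}

\pf By lemma~\ref{lem:Z}, the set $Z$ is finite. The surface $S$ is
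abelian, K3 or elliptic, and theorem~\ref{thm:abelian} covers the first
case. In the other two cases, by lemma~\ref{lem:W}(c), it is enough to
find two tube vectors with independent projections to $S$ at every point
of a nonempty Zariski open subset of $X$.

Let $S$ be a K3 surface. Chen and Gounelas \cite[Theorem A]{CG} proved
that $S$ contains integral curves of geometric genus one with arbitrarily
large self-intersection, whose normalizations move in non-isotrivial
families on $S$. Such a family gives a dominant morphism $e:\cE\ra S$.
The pullback of the holomorphic 2-form has no zero on a general $\cE_c$,
since the canonical bundle of $\cE$ is trivial on $\cE_c$. So $e$ is
\'etale after shrinking $C$. Take two families with different
self-intersections. At a general point of $S$, each branch of the first
is transverse to each branch of the second, for otherwise the two
families would have the same general member. Now apply
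lemma~\ref{lem:genus} to both.

Let $S$ be elliptic. Lemma~\ref{lem:genus}, applied to the smooth fibers,
and lemma~\ref{lem:W}(c) give $n-1$ independent entire tube vectors at a
general point $x\in r(W)$. They span the hyperplane of vectors whose
projections are tangent to the elliptic fiber through $b=\pi(x)$.

For the last direction we use the map constructed by Buzzard and Lu
\cite[section 3, in particular the proof of Theorem 3.9]{BL}. When
$\pi_1(S)$ is virtually abelian, they pull the fibration back to $\CC$ so
as to remove the multiple fibers, choose a section, and apply the
fiberwise exponential. The result is a local biholomorphism
$F:\CC^2\ra S$ whose image contains all but finitely many elliptic
fibers. So we may assume that $b=F(z)$ for some $z$. The set $F^{-1}(Z)$
is countable and does not contain $z$. Restricting $F$ to a suitable line
through $z$, we obtain an entire curve $\phi:\CC\ra S\setminus Z$ with
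$\phi(0)=b$ which is transverse there to the elliptic fiber.
Theorem~\ref{thm:lift} and proposition~\ref{prop:widen}, both with $k=0$,
give a tube vector at $x$ which projects to a nonzero multiple of
$\phi'(0)$. \BOX

\subsection{Proof of theorem~\ref{thm:1}}

An Oka manifold is dominable, as one sees by approximating a local chart.
A dominating map composed with a dense entire curve in $\CC^n$ is a
Zariski dense entire curve. So (a) implies (b), and (b) implies (c).

By a theorem of Koll\'ar \cite[Theorem 5.2]{K1}, we have
$\pi_1(X)\cong\pi_1(S)$. If (c) holds, then $S$ also contains a Zariski
dense entire curve. If $\dim S\leq1$, then $S$ is a point or an elliptic
curve, and (d) is clear. If $\dim S=2$, then $\kappa(S)<2$ by
\cite[Theorem 1.1]{GHX}. In that case either $S$ is birational to a K3
surface and so simply connected, or $\pi_1(S)$ is virtually abelian by
\cite[Theorems 1.1 and 1.2]{BL}. So (c) implies (d).

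Finally, assume (d). If $S$ is a point, then $X$ is Oka by
\cite[Theorem 1.10]{ADG}. Otherwise we may take $S$ to be an elliptic
curve or a minimal surface of Kodaira dimension $0$ or $1$, since it is
not uniruled. Choose a birational morphism $\mu:X'\ra X$ from a
projective manifold such that $X'\ra S$ is a morphism. By
theorem~\ref{thm:abelian} or theorem~\ref{thm:surface}, the tube vectors
of $X'$ span the tangent space outside a set of $(2n-1)$-dimensional
measure zero. Wherever $\mu$ is a local isomorphism, it carries tube
vectors to tube vectors. So $X$ satisfies the hypothesis of
theorem~\ref{thm:criterion} and is Oka. \BOX

\end{document}
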